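# Which intrinsic torsion classes of almost Robinson manifolds occur

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fino, Leistner and Taghavi-Chabert listed the algebraically possible classes of intrinsic torsion of an almost Robinson structure, and left open which of them are realised. We solve this problem in every even dimension $2m+2\ge 6$. A class occurs if and only if it satisfies five explicit conditions, and then it occurs on a real-analytic manifold. Some classes occur exactly when $m$ is even, and dimensions six and eight are exceptional.

## 1. Introduction

An *almost Robinson structure* on a Lorentzian manifold $(M,g)$ of dimension $2m+2$ is a totally null complex distribution $N$ of rank $m+1$ [NT]. It contains a unique real null line field, and so determines a congruence of null curves. Its structure group is $Q=(\mathbb R_{>0}\times U(m))\ltimes\mathbb R^{2m}$. Throughout, $m\ge2$ and we work locally.

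The main theorem of Fino, Leistner and Taghavi-Chabert [FLT, §§3.5–3.7] lists the $Q$-submodules of the module $\mathbb G$ of intrinsic torsions. This is a Lorentzian analogue of the Gray–Hervella classification [GH]. The list is purely algebraic and contains continuous families. The construction of structures with prescribed intrinsic torsion is left as an open problem in [FLT, §2], and the existence of non-geodesic structures in the proper classes is left as a conjecture in [FLT, §4.5].

**Definition.** The *class* of $(M,g,N)$ is the smallest submodule $\mathcal S\subset\mathbb G$ in which its intrinsic torsion takes values. The class is *strict* if every non-empty open subset of $M$ has the same class. A submodule *occurs* if it is the strict class of some smooth almost Robinson manifold.

Every non-empty open set contains an open set of strict class: take one whose class has minimal dimension. So the classes that occur describe every almost Robinson manifold locally on a dense open set. The class of a connected real-analytic structure is always strict.

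**Previous results.** To our knowledge, the following was known.

* There are obstructions when the twist of the congruence is a non-zero multiple of the Hermitian form. In the notation of §2, one then has $n=W_1=0$ [FLT, §4.9] and $\Sigma^\circ=0$ [P, Proposition 2.1]. If the shear vanishes, also $W_3=0$ ([TC]; see [FLT, §4.9]).
* Particular classes are realised by Kundt and Robinson–Trautman metrics over almost Hermitian manifolds, and by the Kerr–NUT–(A)dS, Taub–NUT and Fefferman metrics [FLT, TC].

**What is new.** Theorem 2 replaces the algebraic list by the exact list of classes that occur. Its condition (O1) is essentially the known obstruction. Conditions (O2)–(O5) are new, as is the main assertion that there are no further obstructions.

## 2. The classes and the theorem

An *adapted frame* consists of real vectors $k,\ell$, with $k$ future-pointing, and complex vectors $e_1,\dots,e_m$. We require $N=\operatorname{span}(k,e_a)$, and that the only non-zero inner products are $g(k,\ell)=1$ and $g(e_a,\bar e_b)=\delta_{ab}$. Repeated indices $a,b,c,d$ are summed.

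The map $\Phi\mapsto g(\Phi\,\cdot,\cdot)|_N$ identifies $\mathfrak{so}(2m+1,1)/\mathfrak q$ with $\Lambda^2N^*$: it is injective, and both spaces have real dimension $m(m+1)$. The intrinsic torsion is therefore the tensor
$$\Gamma(Y_1,Y_2,Y_3)=g(\nabla_{Y_1}Y_2,Y_3),\qquad Y_1\in T_{\mathbb C}M,\quad Y_2,Y_3\in N.$$
We sort its components by boost weight.

| Weight | Components |
|---|---|
| $2$ | $\gamma_a=\Gamma(k,k,e_a)$ |
| $1$ | $\Gamma(e_a,k,e_b)=s_{ab}+t_{ab}$, $\ \Gamma(k,e_a,e_b)=n_{ab}+t_{ab}$, $\ \Gamma(\bar e_b,k,e_a)=\rho_{ab}=\Sigma_{ab}-iP_{ab}$ |
| $0$ | $E_a=\Gamma(\ell,k,e_a)$, $\ \Gamma_{abc}=\Gamma(e_a,e_b,e_c)$, $\ \Gamma_{\bar abc}=\Gamma(\bar e_a,e_b,e_c)$ |
| $-1$ | $B_{ab}=\Gamma(\ell,e_a,e_b)$ |

Here $s$ is symmetric, $t,n$ are skew, and $\Sigma,P$ are Hermitian. Write $\Sigma=\epsilon I+\Sigma^\circ$ and $P=pI+P^\circ$, where $^\circ$ denotes the trace-free part. The congruence is geodesic if and only if $\gamma=0$. In that case $\epsilon$ is its expansion, $(\Sigma^\circ,s)$ its shear and $(p,P^\circ,t)$ its twist. The tensor $\zeta$ of [FLT] corresponds to $2i(n+t)$.

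Let $W_1$ be the totally skew part of $\Gamma_{abc}$, and let $W_2=\Gamma_{abc}-W_1$. Let $W_3$ be the trace-free part of $\Gamma_{\bar abc}$, and let $G_c=\Gamma_{\bar aac}$. For $m=2$ the components $W_1,W_3$ are absent. Put
$$x=-E,\qquad y=E+G.$$

In $\mathbb R^2$ or $\mathbb C^2$, let $[z]$ be the line spanned by $(1,z)$, and $[\infty]$ the line spanned by $(0,1)$. Consider the following data:

* real subspaces $A,C\subset\mathbb R^2$;
* complex subspaces $L,D\subset\mathbb C^2$;
* numbers $w_s,w_1,w_2,w_3,w_B\in\{0,1\}$, with $w_1=w_3=0$ if $m=2$.

They define a subspace of $\mathbb G$ by
$$\gamma=0,\quad (p,\epsilon)\in A,\quad (P^\circ,\Sigma^\circ)\in C,\quad (t,n)\in L,\quad (x,y)\in D,$$
together with the vanishing of each of $s,W_1,W_2,W_3,B$ whose number $w$ is $0$. A pair of tensors lies in a subspace if it satisfies the linear equations of that subspace.

Let $D_0\subset\mathbb C^2$ be the sum of $L$ and the following lines:
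$$[-1]\ \text{ if }w_s=1,\qquad [0]\ \text{ if }C\ne0,\qquad [-m]\ \text{ if }A\neq0.$$

The next proposition is the classification of [FLT] in this notation. We reprove it in §3 because the exact constants matter.

**Proposition 1.** *The submodules on which $\gamma=0$, called geodesic, are those defined by data satisfying:*

* **(a)** *if $m\ge3$ and $w_1=0$, then $L\subset[1]$;*
* **(b)** *if $w_2=0$, then $L\subset[-2]$ and $w_s=0$;*
* **(c)** *if $m\ge3$ and $w_3=0$, then $L\subset[-1]$ and $C=0$;*
* **(d)** *$D\supset D_0$;*
* **(e)** *if $w_B=0$, then $w_1=w_2=w_3=0$ and $D\subset[-m]$.*

*The other submodules are $\{n=t,\ W_1=0\}$, $\{n=t\}$ and $\mathbb G$. The first two coincide when $m=2$.*

Call $A$, $C$ or $L$ *twisting* if it is not contained in $[\infty]$. This means that it allows the corresponding part $p$, $P^\circ$ or $t$ of the twist to be non-zero. If $C=[z]$ with $z$ finite, put $z_C=z$. If $C$ is not twisting, put $z_C=0$. Define $z_L$ in the same way.

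**Theorem 2.** *Let $m\geq2$. Every non-geodesic submodule occurs. A geodesic submodule occurs if and only if it satisfies all of the following.*

* **(O1)** *If $A$ is twisting and $C,L$ are not, then $C=0$, $L=0$ and $w_1=w_3=0$.*
* **(O2)** *If $A$ is not twisting, $C\ne\mathbb R^2$ and $L\neq\mathbb C^2$, then $\operatorname{sgn}z_C=-\operatorname{sgn}\operatorname{Im}z_L$, where $\operatorname{sgn}0=0$.*
* **(O3)** *Let $A$ be twisting and $L=[z]$ with $z$ finite. If $C=0$ and $m$ is odd, then $z\in\mathbb R$. If $C=[\infty]$ and $w_s=0$, then $z\notin\mathbb R$.*
* **(O4)** *If $m=2$, $A$ is twisting and $w_s=0$, then $C\ne[\infty]$ and $L\ne[\infty]$.*
* **(O5)** *Let $m=3$, $L=0$ and $w_1=1$. If $w_2=0$, then $A\subset[\infty]$ and $C\subset[0]$. If $w_3=0$, then $w_s=0$.*

*Every submodule that occurs is the class of a connected real-analytic almost Robinson manifold.*

For example, a class with $A$ twisting, $C=0$ and $L=[i]$ occurs if and only if $\dim M\equiv2\pmod 4$. The assertion about non-geodesic submodules settles the conjecture of [FLT, §4.5].

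## 3. Preliminaries

### Proof of Proposition 1

Boosts separate the weights. At each weight, the listed components are irreducible real $U(m)$-modules. The only isomorphisms among them are those within the pairs $(p,\epsilon)$, $(P^\circ,\Sigma^\circ)$, $(t,n)$ and $(x,y)$. The first two pairs are of real type and the last two of complex type. Hence the subspaces invariant under $\mathbb R_{>0}\times U(m)$ are given by arbitrary data as above, with $\gamma$ either zero or unrestricted.

It remains to impose invariance under the null rotations. These fix $k$ and act infinitesimally by $\delta e_a=\phi_ak$ and $\delta\ell=-\bar\phi_ae_a-\phi_a\bar e_a$, where $\phi\in\mathbb C^m$. Substitution gives $\delta\gamma=0$ and
$$
\begin{aligned}
&\delta s_{ab}=\phi_{(a}\gamma_{b)},\qquad \delta t_{ab}=\delta n_{ab}=\phi_{[a}\gamma_{b]},\qquad \delta\rho_{ab}=\gamma_a\bar\phi_b,\\
&\delta (W_1)_{abc}=\phi_{[a}(n-t)_{bc]},\\
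&\delta (W_2)_{abc}=\phi_a(n+2t)_{bc}-\phi_{[a}(n+2t)_{bc]}+\phi_bs_{ac}-\phi_cs_{ab},\\
&\delta\Gamma_{\bar abc}=\bar\phi_a(n+t)_{bc}+\phi_b\rho_{ca}-\phi_c\rho_{ba},\\
&\delta(x_c,y_c)=\bar\phi_a(t_{ac},n_{ac})+\bar\phi_as_{ac}\,(1,-1)+\rho^\circ_{ca}\phi_a\,(1,0)+(\epsilon-ip)\phi_c\,(1,-m),\\
&\delta B_{bc}=-\bar\phi_a\Gamma_{abc}-\phi_a(W_3)_{\bar abc}-\tfrac2{m-1}\phi_{[b}(y+mx)_{c]}.
\end{aligned}
$$
The last five lines give (a)–(e), in that order. For (c), note that the trace part of $\rho$ contributes a pure trace. For $m\ge3$, both $n+t$ and $\rho^\circ$ contribute to components with $a,b,c$ distinct, and hence to $W_3$.

If $\gamma$ is unrestricted, the first line forces $w_s=1$, $A=C=\mathbb R^2$ and $L\supset[1]$. Then (a)–(e) leave only the three stated submodules. ∎

The class of a manifold can thus be read off from a single adapted frame field. In the geodesic case, it is given by the smallest data that contain the components in that frame and satisfy (a)–(e).

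### Basic identities

Put $T(Y_1,Y_2,Y_3)=g([Y_1,Y_2],Y_3)$. On frame fields, Koszul's formula reads
$$2\Gamma(Y_1,Y_2,Y_3)=T(Y_1,Y_2,Y_3)-T(Y_2,Y_3,Y_1)+T(Y_3,Y_1,Y_2).\tag{1}$$
In particular, $W_2=0$ if and only if $T(e_a,e_b,e_c)$ is totally skew.

Let $H=\operatorname{span}(e_a,\bar e_a)$. Let $\omega$ be the 2-form whose only non-zero frame components are $\omega(e_a,\bar e_b)=i\delta_{ab}$. By (1),
$$d\omega(e_a,e_b,e_c)=6i(W_1)_{abc},\qquad d\omega(\bar e_a,e_b,e_c)=2i\Gamma_{\bar abc}.\tag{2}$$
So $G=0$ if and only if $d\omega|_H$ is primitive. Also $W_1=W_3=0$ if and only if $d\omega|_H=\vartheta\wedge\omega$ for a 1-form $\vartheta$, and then
$$G_a=-\tfrac{m-1}{2}\,\vartheta(e_a).\tag{3}$$
The same definitions and formulas apply to an almost Hermitian manifold, where $W_1,W_2,W_3,G$ are the Gray–Hervella components.

Under a conformal change $g\mapsto e^{2\varphi}g$, the components of $\Gamma$ acquire the term $Y_2(\varphi)g(Y_1,Y_3)-Y_3(\varphi)g(Y_1,Y_2)$ and a common positive factor. Apart from this factor, the only changes are
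$$\epsilon\mapsto\epsilon+k(\varphi),\qquad (x_a,y_a)\mapsto(x_a,y_a)+e_a(\varphi)\,(1,-m).\tag{4}$$

Finally, put $\kappa=g(k,\cdot)$, $F=\frac12d\kappa$, $S=\frac12\mathcal L_kg$ and $\mu=n-s$. Since $\nabla\kappa=S+F$,
$$
\begin{gathered}
F(e_a,e_b)=t_{ab},\qquad F(e_a,\bar e_b)=iP_{ab},\qquad S(e_a,e_b)=s_{ab},\qquad S(e_a,\bar e_b)=\Sigma_{ab},\\
\gamma_a=2F(k,e_a),\qquad T(k,e_a,e_b)=\mu_{ab}.
\end{gathered}\tag{5}
$$

## 4. The conditions are necessary

Let $M$ have a strict geodesic class. Scale $k$ so that $\nabla_kk=0$. Then $\iota_kF=0$, and hence $\mathcal L_kF=0$.

The Hermitian part of $T(k,e_a,\bar e_b)$ is $-\Sigma_{ab}$. Its skew-Hermitian part can be removed by a unitary change of frame, found by solving an ODE along $k$. Thus we may assume
$$[k,e_a]\equiv-\Sigma_{ab}e_b+\mu_{ab}\bar e_b\pmod k.\tag{6}$$
With a dot for the derivative along $k$, the equation $\mathcal L_kF=0$ becomes
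$$
\begin{aligned}
\dot t&=-\Sigma t-t\Sigma^{T}+i(P\mu^T-\mu P^T),\\
\dot P&=-\Sigma P-P\Sigma+R,\qquad R:=i(\mu t^*-t\mu^*).
\end{aligned}\tag{7}
$$
This is the twist part of the Sachs equations [OPP], decomposed under $U(m)$. Note that $\operatorname{tr}R=-2\operatorname{Im}\operatorname{tr}(nt^*)$. Equation (6) also gives
$$(\mathcal L_k\omega)(e_a,e_b)=2in_{ab},\qquad(\mathcal L_k\omega)(e_a,\bar e_b)=2i\Sigma_{ab}.\tag{8}$$

By strictness we may shrink $M$ at will. So we assume that each of $p,P^\circ,t$ vanishes nowhere if the corresponding subspace is twisting. Otherwise it vanishes identically. When $P^\circ=0$, equation (7) gives
$$2p\,\Sigma^\circ=R^\circ.\tag{9}$$

**(O1).** Here $t=0$ and $P=pI$ with $p\ne0$. The first equation of (7) gives $n=0$, and (9) gives $\Sigma^\circ=0$. Moreover $F=p\,\omega+\kappa\wedge\xi$ for some 1-form $\xi$. Restricting $dF=0$ to $H$ gives $p\,d\omega=-(dp+2p\,\xi)\wedge\omega$ on $H$. Hence $W_1=W_3=0$.

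**(O2).** Here $p=0$. The trace of the second equation of (7) is
$$z_C\operatorname{tr}(P^2)+(\operatorname{Im}z_L)\operatorname{tr}(tt^*)=0.$$
The two terms have the signs of $z_C$ and $\operatorname{Im}z_L$, respectively.

**(O3).** Suppose $C=0$. By (9), $R$ is scalar. If $m$ is odd, the skew matrix $t^*$ has a kernel vector $v\neq0$. Then $v^*Rv=0$, so $R=0$, and taking the trace gives $\operatorname{Im}z=0$.

Suppose instead that $P^\circ=0$, $s=0$ and $z$ is real. Then $R=0$, so $\Sigma^\circ=0$ by (9). This excludes $C=[\infty]$.

**(O4).** Let $m=2$, $s=0$ and $p\neq 0$. A product of two skew $2\times2$ matrices is scalar, so $R^\circ=0$. By (9), $C\neq[\infty]$. If $t=0$, then (7) gives $0=Pn+nP^T=(\operatorname{tr}P)\,n$. Hence $L\ne[\infty]$.

**(O5).** Here $m=3$ and $t=n=0$, and we may assume that $W_1$ vanishes nowhere. The arguments are infinitesimal forms of two known rigidity phenomena in dimension six. A non-zero totally skew Nijenhuis tensor determines the conformal class [B, V], and a non-zero real form of type $(3,0)+(0,3)$ determines the almost complex structure up to sign [H].

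*Suppose $w_2=0$.* Then $\mu=0$, so $[k,N]\subset N$. Also $F|_N=0$, and
$$[e_1,e_2]\equiv\nu\,\bar e_3\pmod N$$
together with its cyclic permutations, for a nowhere vanishing function $\nu$. Applying $\kappa$ to the Jacobi identity of $e_1,e_2,e_3$ gives $2i\nu\operatorname{tr}P=0$. So $A\subset[\infty]$.

By a constant unitary change of frame, take $\Sigma=\operatorname{diag}(\sigma_1,\sigma_2,\sigma_3)$ at a given point. There the $\bar e_3$-component of the Jacobi identity of $k,e_1,e_2$ reads
$$\dot\nu-\sigma_3\nu=-(\sigma_1+\sigma_2)\nu.$$
This equation and its cyclic permutations give $\sigma_1=\sigma_2=\sigma_3$. So $C\subset[0]$.

*Suppose $w_3=0$.* Then $C=0$ by (c), and $A$ is not twisting by (O1). Hence $k^\perp$ is integrable. On a leaf we have $\iota_k\omega=0$, and $\mathcal L_k\omega=2\epsilon\omega$ by (8). So a positive multiple $\tilde\omega$ of $\omega$ descends to a non-degenerate 2-form on the six-dimensional local quotient of the leaf by $k$.

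Let $\psi$ be the pull-back of the primitive part of $d\tilde\omega$. Then $\iota_k\psi=0$ and $\mathcal L_k\psi=0$. By (2), $\psi|_H$ has type $(3,0)+(0,3)$, and $\psi(e_1,e_2,e_3)\neq0$. Differentiating $\psi(e_a,e_b,\bar e_c)=0$ along $k$ and using (6) gives
$$\bar\mu_{cd}\,\psi(e_a,e_b,e_d)=0.$$
Thus $\mu=0$, and so $w_s=0$. ∎

## 5. Tools for the construction

From now on all data are real-analytic, and we shrink to connected neighbourhoods of a base point without comment.

### 5.1 A family of metrics

Let $X$ be a $2m$-manifold with an almost Hermitian structure $(h,\omega)$ depending on a real parameter $r$ near $0$. Let $Z_a(r)$ be a unitary frame of type $(1,0)$. A dot now denotes $\partial_r$. Choose

* a closed real 2-form $F=\frac12d\alpha$ on $X$, with $\alpha$ independent of $r$;
* a real 1-form $\beta$ on $X$, depending on $r$;
* a real constant $q$.

On the space of points $(r,u,\mathbf x)\in\mathbb R^2\times X$, put
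$$\kappa=du+\alpha,\qquad\lambda=dr+\beta+q\kappa,\qquad g=\kappa\otimes\lambda+\lambda\otimes\kappa+h.\tag{10}$$
We define $N$ by the adapted frame
$$k=\partial_r,\qquad\ell=\partial_u-q\,\partial_r,\qquad e_a=Z_a-\alpha(Z_a)\partial_u-\beta(Z_a)\partial_r.$$

By (5), $\gamma=0$, and $t,P$ are the components of $F$ in the frame $Z_a$. Likewise $s,\Sigma$ are the components of $S=\frac12\dot h$, and $\mu_{ab}=h(\dot Z_a,Z_b)$. None of these depends on $\beta$ or $q$.

Let $\Gamma^X$ denote the components of the Levi-Civita connection of $h$ at fixed $r$. Let $j$ be a barred or unbarred index, and put $\beta_j=\beta(Z_j)$. The remaining components are
$$
\begin{aligned}
\Gamma_{jbc}&=\Gamma^X_{jbc}-\beta_jn_{bc}-\beta_bS_{jc}+\beta_cS_{jb},\\
E_a&=\tfrac12\dot\beta(Z_a),\\
B_{ab}&=q(t-n)_{ab}+\tfrac12(d_X\beta-\beta\wedge\dot\beta)(Z_a,Z_b).
\end{aligned}\tag{11}
$$
To see this, note that the $TX$-components of $[e_j,e_l]$ and $[\ell,e_a]$ are $[Z_j,Z_l]-\beta_j\dot Z_l+\beta_l\dot Z_j$ and $-q\dot Z_a$, respectively. Formula (1) then gives the first line, together with $2E_a=d\lambda(k,e_a)$ and $2B_{ab}=-2qn_{ab}+d\lambda(e_a,e_b)$.

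Unless stated otherwise, we take $\beta=0$ and $q=0$.

### 5.2 Linear models and their deformations

Let matrix functions $t,P,\Sigma,\mu$ of $r$ solve (7). On $X=\mathbb C^m=\mathbb R^{2m}$, define translation-invariant fields $Z_a(r)$ by
$$\dot Z_a=-\Sigma_{ab}Z_b+\mu_{ab}\bar Z_b,$$
with the standard unitary frame as initial value. By (7), the 2-form $F$ with components $t,P$ is independent of $r$. It has constant coefficients, so it is closed.

We call the resulting structure (10) the *linear model*. Its weight-one components are the given ones, and all its other components vanish.

**Lemma 3.** *A linear model can be deformed within the family (10), without changing its weight-one components, as follows.*

1. *Suppose $m\ge3$ and $F$ is not a non-zero multiple of $\omega|_{r=0}$. Then $W_1,W_2,W_3$ can all be made non-zero at a point with $r=0$.*
2. *Suppose $t,P,\Sigma,\mu$ are block diagonal for $\mathbb C^2\oplus\mathbb C^{m-2}$. Then $W_2$ can be made non-zero at such a point, with $W_1\equiv0$.*

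*Proof.* Choose a constant real vector $v\ne0$ and constant real covectors $\xi,\eta$ with $\eta\wedge\iota_vF=0$. Near $\mathbf x=0$, replace $Z_a$ by
$$Z_a+\xi(\mathbf x)\,\eta(Z_a)\,v.$$
This pointwise linear map is real, is independent of $r$, and preserves $F$. So the weight-one components are unchanged. At $\mathbf x=0$,
$$T(e_a,e_b,e_c)=(\xi\wedge\eta)(Z_a,Z_b)\,h(v,Z_c),\qquad d_X\omega=-\xi\wedge\eta\wedge\iota_v\omega.$$
Let $\xi',\eta',\zeta'$ be the $(1,0)$-parts of $\xi,\eta,\iota_v\omega$ at $r=0$. If $\xi'\wedge\eta'\ne0$, the first tensor has rank one in its last slot. It is then not totally skew, so $W_2\neq0$.

For part 2, take $v,\xi,\eta$ in the factor $\mathbb C^2$ with $\xi'\wedge\eta'\neq0$. For each $r$, the manifold $X$ is the product of a four-manifold and a flat Kähler manifold. Hence $W_1\equiv0$.

For part 1, we first make $\eta',\zeta'$ independent. This is trivial if $F=0$. Otherwise take $\eta=\iota_vF$. If $\eta',\zeta'$ were dependent for every $v$, then $\iota_vF$ would always lie in the real span of $\iota_v\omega$ and $h(v,\cdot)$. Since $F(v,v)=0$, it would lie in $\mathbb R\,\iota_v\omega$. This forces $F\in\mathbb R\omega$, which is excluded.

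Now choose $\xi$ so that $\xi',\eta',\zeta'$ are independent. Then $W_1\neq0$ by (2). The $(2,1)$-part of $-d_X\omega$ is
$$\Psi=\bar\xi'\wedge\eta'\wedge\zeta'+\xi'\wedge\bar\eta'\wedge\zeta'+\xi'\wedge\eta'\wedge\bar\zeta'\neq0.$$
If $\Psi=\vartheta'\wedge\omega$ for a $(1,0)$-form $\vartheta'$, then $\vartheta'\wedge\Psi=0$. So $\vartheta'$ lies in each of the three planes spanned by two of $\xi',\eta',\zeta'$. This gives $\vartheta'=0$, a contradiction. Hence $W_3\neq0$. ∎

### 5.3 Almost Hermitian building blocks

For each $w=(w_1,w_2,w_3)$ we need an almost Hermitian $2m$-manifold $X_w$ with $G=0$, and with $W_i\ne0$ exactly when $w_i=1$. We use classical examples: nilpotent groups of Kodaira–Thurston type, the flag manifold with its nearly Kähler structure, and $SU(2)\times\mathbb R^3$.

**The case $w_1=0$.** Take a real coframe $f^1,\dots,f^{2m}$ with
$$df^4=w_2f^{12},\qquad df^5=w_3(f^{13}+f^{24}),$$
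and all other $f^j$ closed. Here $f^{12}=f^1\wedge f^2$, and the second equation is omitted if $m=2$. As unitary $(1,0)$-forms take
$$\tfrac1{\sqrt2}(f^1+if^4),\qquad \tfrac1{\sqrt2}(f^2+if^3),\qquad \tfrac1{\sqrt2}(f^{2a-1}+if^{2a})\quad(a\ge3).$$
The form $f^{13}+f^{24}$ is primitive of type $(1,1)$, and
$$d\omega=w_3(f^{13}+f^{24})\wedge f^6.\tag{12}$$
So $W_1=G=0$, and $W_3\ne0$ exactly when $w_3=1$. Since $f^{12}$ has a non-zero $(2,0)$-part, $W_2\ne0$ exactly when $w_2=1$.

**The case $w_1=1$.** Take the product of flat $\mathbb C^{m-3}$ with one of the two six-manifolds below. Each has a local $(1,0)$-coframe $\theta^1,\theta^2,\theta^3$, and we put
$$\omega=\textstyle\sum_j h_j\,i\theta^j\wedge\bar\theta^j,\qquad(h_1,h_2,h_3)=(1,1,1+w_2).$$
The structure equations below hold together with their cyclic permutations.

* For $w_3=0$, use $SU(3)/T^2$. Let $\theta^1,\theta^2,\theta^3$ be the entries $(2,3),(3,1),(1,2)$ of the Maurer–Cartan form along a local section. Then $d\theta^1=\bar\theta^2\wedge\bar\theta^3+i\alpha_1\wedge\theta^1$, with $\alpha_1$ real. So the three forms $i\theta^j\wedge\bar\theta^j$ have the same differential, which is non-zero of type $(3,0)+(0,3)$. Hence $W_3=G=0$.
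* For $w_3=1$, use $SU(2)\times\mathbb R^3$. Put $\theta^j=\varsigma^j+i\,dv^j$, where $d\varsigma^1=\varsigma^2\wedge\varsigma^3$ and the $v^j$ are coordinates on $\mathbb R^3$. Then $d\omega=2\sum_{\rm cyc}h_1\,dv^1\wedge\varsigma^2\wedge\varsigma^3$. So $d\omega\wedge\omega=0$, and $G=0$. The coefficient of $\bar\theta^1\wedge\theta^2\wedge\theta^3$ in $d\omega$ is $(h_2+h_3-h_1)/4i$, so $W_3\neq0$.

In both cases the $(2,0)$-part of $d\bar\theta^1$ is a fixed positive multiple of $\theta^2\wedge\theta^3$, and cyclically. So in the dual $(1,0)$-frame the only independent components of $T$ are $(T_{231},T_{312},T_{123})$, and they are proportional to $(h_1,h_2,h_3)$. Hence $W_1\ne0$, and $W_2=0$ exactly when $w_2=0$.

## 6. The conditions are sufficient

Fix data satisfying (a)–(e) and (O1)–(O5). We prescribe the components in stages. In Steps 1–5 we assume that (e) forces $w_B=1$, so that $B$ needs no attention. Step 6 treats the other geodesic classes, and Step 7 the non-geodesic ones. Steps 1–3 do not use this assumption.

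### Step 1. Prescribing $C$, $L$ and $w_s$

We find a solution of (7) that generates exactly the given $C,L,w_s$. Each of $p,P^\circ,t$ will be non-zero at $r=0$ if the corresponding subspace is twisting, and identically zero otherwise.

Let $U_{ab}$ be the matrix units, and put $\Delta=U_{11}-U_{22}$ and $\Lambda=U_{12}-U_{21}$. If $C=\mathbb R^2$, let $z_C$ denote the function $r$. If $L=\mathbb C^2$, let $z_L$ denote the function $r$. Such a non-constant slope generates the whole plane.

In every case below, $P$ is diagonal and $t$ is block diagonal with first block $\tau\Lambda$. The matrix $s$ drops out of (7) whenever it is diagonal and $st^*$ is Hermitian. So, unless stated otherwise, we choose $s$ as follows:

* $s=0$ if $w_s=0$;
* $s=U_{mm}$ if $w_s=1$ and the last column of $t$ vanishes;
* $s=\tau\Delta$ otherwise.

**Case 1: $A$ is not twisting.** Put
$$P=p_1\Delta,\qquad t=\tau\Lambda,\qquad n=\nu\Lambda,\qquad\Sigma=\sigma\Delta+\sigma'(U_{12}+U_{21}).$$
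The constants $p_1,\tau\ge0$ are positive exactly when $C$, respectively $L$, is twisting. System (7) reduces to
$$\sigma p_1+\tau\operatorname{Im}\nu=0.\tag{13}$$

If $C\supset[\infty]$, take $\sigma'=1$ and leave the constant $\sigma$ free. Otherwise take $\sigma'=0$ and $\sigma=z_Cp_1$. If $L\supset[\infty]$, take $\operatorname{Re}\nu=r$ and leave the constant $\operatorname{Im}\nu$ free. Otherwise take $\nu=z_L\tau$.

If $C$ or $L$ is the whole plane, a free constant solves (13). In the remaining cases (13) reads $z_Cp_1^2+(\operatorname{Im}z_L)\tau^2=0$, which is solvable by (O2).

**Case 2: $A$ and $C$ are twisting.** Take $P=\operatorname{diag}(p_1,\dots,p_m)$ with $P(0)=U_{mm}$. Put $\Sigma=z_CP$, $t=\tau\Lambda$ and $n=\nu\Lambda$. System (7) becomes
$$\dot\tau=-(p_1+p_2)(z_C\tau+i\nu),\qquad \dot P=-2z_CP^2-2\operatorname{Im}(\nu\bar\tau)(U_{11}+U_{22}).$$
If $L$ is twisting, put $\nu=z_L\tau$ and solve with $\tau(0)=1$.

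Otherwise take $\tau=0$ and $P=p_mU_{mm}$, with $\dot p_m=-2z_Cp_m^2$. Put $\nu=0$ if $L=0$, and $\nu=1$ if $L=[\infty]$ and $m\ge3$. If $L=[\infty]$ and $m=2$, then $w_s=1$ by (O4). In that case take $\mu=U_{21}$, which satisfies $\mu P^T=0$ and has $n,s\neq0$.

**Case 3: $A$ is twisting and $C$ is not.** Take $P=I$. If $L$ is not twisting, then $C=L=0$ by (O1), and we take $t=n=\Sigma=0$.

If $L$ is twisting, put $n=z_Lt$ and $\Sigma=\frac12R$. This solves the second equation of (7). With the standard choice of $s$ we have $\Sigma=-(\operatorname{Im}z_L)\,tt^*$. Put $t=\tau t_0$, where $t_0$ is chosen below. The first equation of (7) is then an ODE for $\tau$, which we solve with $\tau(0)=1$.

* Let $C=0$. If $z_L$ is real, take $t_0=\Lambda$. Otherwise $m$ is even by (O3), and we take $t_0$ block diagonal with $m/2$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. In both cases $\Sigma^\circ=0$.
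* Let $C=[\infty]$ and $w_s=0$. Then $m\ge3$ by (O4). If $L$ is a line, then $z_L\notin\mathbb R$ by (O3). If $L=\mathbb C^2$, use $z_L=r+i$ instead of $r$. With $t_0=\Lambda$ we get $\Sigma^\circ\ne0$.
* Let $C=[\infty]$ and $w_s=1$. Take $t_0=\Lambda$ and $s=U_{11}$. Then $\Sigma_{12}(0)=i/2\neq0$.

All these solutions are block diagonal for $\mathbb C^2\oplus\mathbb C^{m-2}$.

### Step 2. Prescribing $w_1,w_2,w_3$

Call $W_i$ *free* if (a)–(c) allow $w_i=0$ for the given $C,L,w_s$. For $m=2$ we consider only $W_2$. If $W_i$ is not free, every structure with these $C,L,w_s$ has $w_i=1$ automatically.

We construct a structure (10) with $\beta=q=0$ and the required $C,L,w_s$, with the following properties.

* A free $W_i$ vanishes identically if $w_i=0$, and is non-zero at a point with $r=0$ if $w_i=1$.
* $G\equiv0$ if $D_0\subset[-1]$.
* $p$ and $\epsilon$ depend only on $r$, with $p(0)\ne0$ if $A$ is twisting and $p\equiv0$ otherwise.

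**(i) No free $W_i$ has $w_i=1$.** Use the linear model of Step 1, which has $G\equiv0$.

In the remaining cases, some free $W_i$ has $w_i=1$. Note that Lemma 3(1) applies whenever $m\geq3$ and $C\neq0$ or $L\ne0$, by (O1).

**(ii) $L\ne0$.** The lines $[1],[-2],[-1]$ are distinct, so exactly one $W_i$ is free. If $D_0\not\subset[-1]$, apply Lemma 3(1) when $m\ge3$, and Lemma 3(2) when $m=2$.

Suppose $D_0\subset[-1]$. Then $L=[-1]$ and $A=C=0$. The free component is $W_3$, so $m\geq 3$. The linear model has $P=\Sigma=0$ and $s=w_sU_{mm}$. Hence $F$ lives on the first factor $\mathbb R^4$, whose metric and orientation are independent of $r$. On the second factor, $\omega=f^{56}+\cdots$ in a constant coframe $f^j$ adapted to the product.

Keep the coefficients of all tensors in this coframe, but replace the equation $df^5=0$ by $df^5=\Theta$. Here $\Theta\ne0$ is a constant anti-self-dual 2-form on the first factor. The form $F$ stays closed, and the weight-one components are unchanged. For every $r$, the form $d_X\omega=\Theta\wedge f^6$ is primitive of type $(2,1)+(1,2)$. So $W_3\ne0$ and $G\equiv0$.

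**(iii) $L=0$ and $C\neq0$.** Here $W_3$ is not free, and $D_0\not\subset[-1]$. For $(w_1,w_2)=(1,1)$ use Lemma 3(1). For $(w_1,w_2)=(0,1)$ use Lemma 3(2).

For $(w_1,w_2)=(1,0)$ we have $w_s=0$. Take $X=SU(3)/T^2\times\mathbb C^{m-3}$, with the structure $h_1=h_2=h_3=1$ of §5.3 on the first factor for all $r$.

* Suppose $A$ is twisting. Then $C$ is twisting by (O1), and $m\ge4$ by (O5). The solution of Case 2 involves only the last coordinate, so we use its linear model on $\mathbb C^{m-3}$.
* Suppose $A$ is not twisting. By (O2), $C$ is $[\infty]$, $[0]$ or $\mathbb R^2$. Take $F=0$ in the first case, and the closed form $F=i\theta^1\wedge\bar\theta^1-i\theta^2\wedge\bar\theta^2$ in the other two. If $C\supset[\infty]$, then $m\ge4$ by (O5), and we multiply the metric of the last factor $\mathbb C$ by $e^{2r}$. The resulting pairs $(P,\Sigma)$ are $(0,U_{mm})$, $(\Delta,0)$ and $(\Delta,U_{mm})$, as required.

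**(iv) $L=C=0$ and $A$ is twisting.** By (O1), $(w_1,w_2,w_3)=(0,1,0)$. Use Lemma 3(2). The proof of (O1) shows that $W_3\equiv0$. Here $D_0\not\subset[-1]$.

**(v) $L=C=0$ and $A$ is not twisting.** Take $X=X_w$ and $F=0$. If $w_s=0$, let nothing depend on $r$. If $w_s=1$, replace $Z_m$ by
$$\cosh r\,Z_m-\sinh r\,\bar Z_m.$$
This gives $s=U_{mm}$ and $n=\Sigma=0$. It leaves $\omega$ fixed, so $G\equiv0$ persists.

It remains to check that $W_1$ and $W_3$ stay zero when they should. For $m=2$ they are absent. For $m\geq4$, only a flat factor changes. For $m=3$ and $w_1=0$, the type of the form (12) does not change. For $m=3$ and $w_1=1$, condition (O5) gives $w_3=1$, so no vanishing is required.

### Step 3. Prescribing $A$

Make a conformal change by a function $\varphi(r)$ with $\varphi(0)=0$. Choose it so that
$$\epsilon+\dot\varphi=0,\quad 1,\quad zp,\quad rp\qquad\text{for}\qquad A=0,\quad[\infty],\quad[z],\quad\mathbb R^2,\tag{14}$$
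respectively. By (4), this produces exactly $A$.

Since $\beta=0$, we have $e_a(\varphi)=0$, so all other components are only rescaled. The new metric again has the form (10) with $\beta=q=0$, in the coordinate $\int_0^re^{2\varphi}\,dr$. We rename this coordinate $r$.

### Step 4. Prescribing $D$

The subspace $D$ of our structure is the sum of $D_0$ and the span of the values $(x_a,y_a)$. If $D_0=\mathbb C^2$, there is nothing to do.

**Suppose $D_0=0$.** Then all weight-one components vanish, the structure on $X$ is independent of $r$, and $G=0$. Replace $h$ by $e^{2\varphi}h$ and put $\beta=2r\xi$, where $\varphi$ is a function and $\xi$ a real 1-form on $X$. The $W_i$ are only rescaled, and by (11)
$$G_a=(1-m)Z_a(\varphi),\qquad E_a=\xi(Z_a).$$
So $G$ can be zero or non-zero, and $E$ is arbitrary. We obtain

* $D=0$ from $E=G=0$;
* $D=[-1]$ from $G=0$ and $E\ne0$;
* $D=[z]$, $z\ne-1$, from $G\ne0$ and $E=-G/(1+z)$, read as $E=0$ for $z=\infty$;
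* $D=\mathbb C^2$ from linearly independent $E$ and $G$.

**Suppose $D_0=[z]$ is a line.** We use the following observation.

> $(*)$ A change of $\beta$ that vanishes at $r=0$ preserves $w_1,w_2,w_3$, provided that $L=0$ or every free $W_i$ has $w_i=1$.

Indeed, by (11) the $W_i$ are unchanged at $r=0$. If $L=0$, then (11) shows more: $W_1$ is unchanged everywhere, $W_2$ is unchanged if $s=0$, and $W_3$ is unchanged if $\Sigma^\circ=0$. So all free $W_i$ are unchanged.

First we achieve $D=D_0$. If $G\equiv0$, this holds already. Otherwise $z\neq-1$, and we are not in case (i) of Step 2. Hence $(*)$ applies. Also $z\ne\infty$, since no $W_i$ is free when $L=[\infty]$. The condition $y=zx$ reads
$$\tfrac12(1+z)\,\dot\beta(Z_a)=-G_a.$$
By (11), this is an inhomogeneous real-linear ODE in $r$ for the real 1-form $\beta$. Its solution with $\beta|_{r=0}=0$ is analytic and gives $D=D_0$.

The only other possibility is $D=\mathbb C^2$. Start from the structure just obtained.

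* If $z\ne-m$, make a conformal change by a non-constant function on $X$. By (4), this gives $D=\mathbb C^2$.
* If $z=-m$, add $r\xi$ to $\beta$, where $\xi\neq0$ is a 1-form on $X$. At $r=0$ this changes $(x_a,y_a)$ by $-\frac12\xi(Z_a)(1,-1)$, so $D=\mathbb C^2$.

In the second case, $(*)$ applies unless $L=[-m]$ and some free $W_i$ has $w_i=0$. This happens only for $m=2$, $L=[-2]$ and $w_2=0$. Then $C=0$ and $w_s=0$, because $D_0=[-2]$. We treat these classes next.

### Step 5. The classes with $m=2$, $L=[-2]$, $C=0$, $w_s=w_2=0$, $D=\mathbb C^2$

Take a coframe $f^1,\dots,f^4$ with $df^4=f^{12}$ and $f^1,f^2,f^3$ closed. Put $h=\sum(f^j)^2$ and
$$\omega_1=f^{12}+f^{34},\qquad\omega_2=f^{13}-f^{24},\qquad\omega_3=f^{14}+f^{23}.$$
Then $d\omega_1=-f^{123}=-f^3\wedge\omega_1$ and $d\omega_2=d\omega_3=0$. For a small constant $\chi$, set
$$
\begin{aligned}
\omega&=\cos\chi\,(\cos r\,\omega_1+\sin r\,\omega_2)+\sin\chi\,\omega_3,\\
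\omega'&=-\sin r\,\omega_1+\cos r\,\omega_2,\\
\omega''&=-\sin\chi\,(\cos r\,\omega_1+\sin r\,\omega_2)+\cos\chi\,\omega_3.
\end{aligned}
$$
This triple is a rotation of $(\omega_1,\omega_2,\omega_3)$. So $(h,\omega)$ is almost Hermitian, and it has a unitary coframe with $\omega'+i\omega''=2\theta^1\wedge\theta^2$. Take
$$F=-\tfrac14\omega_3=-\tfrac14(\sin\chi\,\omega+\cos\chi\,\omega'').$$
Since $\dot h=0$ and $\dot\omega=\cos\chi\,\omega'$, equations (5) and (8) give
$$s=\Sigma=0,\qquad P=-\tfrac14\sin\chi\;I,\qquad t_{12}=\tfrac i4\cos\chi,\qquad n_{12}=-\tfrac i2\cos\chi.$$
Thus $L=[-2]$ and $C=0$. Define $\beta$ by $\beta(Z_a)=\Gamma^X_{a12}/n_{12}$. By (11), this is the unique choice for which $W_2\equiv0$. It depends analytically on $r$ and $\chi$.

For $\chi=0$ we claim that
$$\beta=-\sin r\,(\cos r\,f^3-\sin r\,f^2).$$
Indeed, $(\cos r\,f^3-\sin r\,f^2)\wedge\omega=f^{123}$. So with this $\beta$ we have, on $M$,
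$$d\omega'=\sin r\,f^{123}-dr\wedge\omega=-\lambda\wedge\omega,\qquad d\omega''=0.$$
Hence $d(\theta^1\wedge\theta^2)$ vanishes on $H$. Evaluating it on $(\bar e_1,\bar e_2,e_c)$ gives $\theta^a([\bar e_1,\bar e_2])=0$. By conjugation $T(e_1,e_2,e_a)=0$, so $W_2\equiv0$. This proves the claim.

At $r=\chi=0$ we now have $\beta=0$ and $\dot\beta=-f^3$. By (11) and (3),
$$E_a=-\tfrac12f^3(Z_a),\qquad G_a=\tfrac12f^3(Z_a).$$
Thus $y=0$ and $x\neq0$, so $(x,y)\notin[-2]$. By continuity the same holds for small $\chi$. Hence $D=\mathbb C^2$.

Take $\chi=0$ if $A$ is not twisting, and small $\chi\ne0$ otherwise. Then make the conformal change (14). It produces $A$, and by (4) it changes $(x,y)$ only by elements of $[-2]$.

### Step 6. The classes for which $w_B$ is not forced

Here $w_1=w_2=w_3=0$ and $D\subset[-m]$. By (a)–(d), $C=0$ and $w_s=0$. Moreover, either $L=0$, or $m=2$ and $L=D=[-2]$.

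If $L=[-2]$, take the linear model of Step 1, adjusted as in Step 3, and put $q=w_B$. By (11), $B=3qt$ and no other component changes.

If $L=0$, let $X$ be flat $\mathbb C^m$, independent of $r$. Take $F=\omega$ if $A$ is twisting, and $F=0$ otherwise. If $w_B=0$, take $\beta=0$. If $w_B=1$, take $\beta$ independent of $r$ with $(d\beta)^{2,0}\ne0$. By (11), the only possibly non-zero components are $p$ and $B$, and $B\ne0$ exactly when $w_B=1$.

If $A\neq0$, then $D=[-m]$, and we apply (14). If $A=0$ and $D=[-m]$, make a conformal change by a non-constant function on $X$. If $D=0$, make no change. By (4), the resulting class is the required one.

### Step 7. The non-geodesic classes

Let $\xi$ be a closed nowhere vanishing 1-form on $X$. In (10), use instead
$$\kappa=du+r\xi,\qquad\lambda=dr,$$
with the frame $k=\partial_r$, $\ell=\partial_u$, $e_a=Z_a-r\xi(Z_a)\partial_u$. Then $d\kappa=dr\wedge\xi$. By (1) and (5),
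$$\gamma_a=\xi(Z_a),\qquad t=0,\qquad \mu_{ab}=h(\dot Z_a,Z_b),\qquad\Gamma_{abc}=\Gamma^X_{abc}.$$
In particular, $\gamma$ vanishes nowhere. By Proposition 1, the class is

* $\{n=t,\ W_1=0\}$ if $X$ is flat $\mathbb C^m$, independent of $r$;
* $\{n=t\}$ if $m\ge3$ and $X=X_{(1,0,0)}$, independent of $r$;
* $\mathbb G$ if $X=\mathbb C^m$ and $\dot Z_a=\Lambda_{ab}\bar Z_b$.

All the structures constructed in Steps 1–7 are connected and real-analytic, so their classes are strict. Together with §4, this proves Theorem 2. ∎
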